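\documentclass[10pt, twoside]{amsart}
\usepackage{amssymb, amsmath, hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\newcommand{\bmu}{\boldsymbol\mu}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Common Zeros Of Eisenstein Series And Newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the points of the upper half plane at which an Eisenstein series $E_k$ for $\SL$ and a cuspidal newform both vanish. We prove that over all weights, levels and characters such points lie in finitely many $\SL$-orbits. Only the two elliptic orbits can occur if the level has at most one repeated prime factor, or if the numerator of $B_k/2k$ is cube-free. In particular $E_k$ and a cuspidal eigenform of level $1$ never share a non-elliptic zero. Beyerl, James and Xue \cite{BJX} had excluded non-trivial divisibility of the second form by the first, assuming Maeda's conjecture. Our proofs are unconditional. They begin by showing that the $j$-invariant of a non-elliptic zero of $E_k$ is never an algebraic integer.
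\end{abstract}
\maketitle

\section{Introduction}
Let $E_k$ be the Eisenstein series of even weight $k\geq 4$ for $\SL$, and let $f$ be a cuspidal newform. Can the equations
\[
E_k(\tau)=f(\tau)=0
\]
hold at a point $\tau$ of the upper half plane $\HH$? The transformation law often forces solutions at the \emph{elliptic} points, meaning those $\SL$-equivalent to $i$ or $e^{2\pi i/3}$. The question is whether there are any others.

An identity $f=E_k\,g$ makes every zero of $E_k$ a solution. In level $1$, Duke \cite{Duke} and Ghate \cite{Ghate} found all such identities with $g$ an eigenform. Beyerl, James and Xue \cite{BJX} let $g$ be any modular form, and deduced from Maeda's conjecture that all the identities are forced by dimensions. Ghitza and McAndrew \cite{GM} made this unconditional for $f$ of weight at most $12000$. Concerning individual zeros, Kanou \cite{Kanou} showed that $E_k$ has at least one transcendental zero if $k=12$ or $k\geq16$, because the $j$-invariants of its zeros cannot all be integral. Kohnen \cite{Kohnen} then showed that every non-elliptic zero of $E_k$ is transcendental.

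Here we treat single zeros instead of divisibility, assume no conjecture, and allow every level. Write $\nu_k$ for the absolute value of the numerator of $B_k/2k$, where $B_k$ is the Bernoulli number.

\begin{theo}\label{main}
Up to $\SL$-equivalence, only finitely many points $\tau\in\HH$ satisfy $E_k(\tau)=f(\tau)=0$ for some $k$ and some newform $f$ of any weight, level and character. Moreover, $E_k$ and $f$ have no non-elliptic zero in common if either of the following holds:
\begin{enumerate}
\item at most one prime divides the level of $f$ more than once;
\item $\nu_k$ is cube-free.
\end{enumerate}
\end{theo}

The first case includes all square-free levels and all prime power levels, for every $k$. The second includes all levels. The proof rests on the following property of the zeros themselves.

\begin{theo}\label{nonint}
If $\tau$ is a non-elliptic zero of $E_k$, then $j(\tau)$ is not an algebraic integer. More precisely, if $j(\tau)$ has degree $d$, then the leading coefficient $a$ of its minimal polynomial over $\Z$ satisfies
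\[
a\geq 24^{d/2},\qquad a\mid\nu_k,\qquad \gcd(a,\nu_k/a)=1.
\]
\end{theo}

\begin{coro}\label{levelone}
No cuspidal eigenform for $\SL$ vanishes at a non-elliptic zero of $E_k$. In particular, $E_k$ can divide such an eigenform only if $k\in\{4,6,8,10,14\}$.
\end{coro}

We compare the integrality of the coefficients of a newform with the denominator of $2k/B_k$. Johnson \cite{Johnson} makes this comparison for product identities, and together with Gauss's lemma it already gives the last assertion of Corollary \ref{levelone}. For a single zero we must show that every Galois orbit of zeros carries part of the denominator. We do this by proving that $j(\tau)/1728$ is integral above $2$ and $3$, while all of its conjugates lie between $0$ and $1$. The elliptic curve attached to $\tau$ is therefore a Tate curve at some place. We then look for such a place at which the corresponding point of $X_0(N)$ is close to an Atkin--Lehner translate of the cusp $\infty$, since a newform has no zeros there. For square-free $N$ every cusp is of this kind. For other $N$ we use the Galois action on torsion points and a sieve with modular units.

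The finite set in Theorem \ref{main} is bounded effectively, but we do not prove that it consists of the elliptic orbits alone. See Remark \ref{open} for what remains.

\section{Preliminaries}
We put $q=e^{2\pi i\tau}$ and
\[
E_k=1-\frac{2k}{B_k}\sum_{r=1}^\infty\sigma_{k-1}(r)q^r,\qquad Q=E_4,\qquad R=E_6,
\]
so that $Q^3=j\Delta$ and $R^2=(j-1728)\Delta$. The valuation $v_p$ on $\Qbar_p$ is normalized by $v_p(p)=1$, and $|p|=1/p$. We regard $\Qbar$ as a subfield of $\C$. All implied constants are absolute and effective.

Write $k=12n+4\delta+6\epsilon$ with $\delta\in\{0,1,2\}$ and $\epsilon\in\{0,1\}$. Every modular form of weight $k$ and level $1$ is $\Delta^nQ^\delta R^\epsilon$ times a polynomial in $j$ of degree at most $n$. The coefficients of the polynomial and the first $n+1$ Fourier coefficients are related by a unitriangular integer matrix. Hence integrality and congruences pass between the form and the polynomial. In particular
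\[
E_k=\Delta^nQ^\delta R^\epsilon\varphi_k(j),
\]
where $\varphi_k$ is monic of degree $n$ and $\nu_k\varphi_k$ is a primitive polynomial in $\Z[X]$. By the von Staudt--Clausen theorem, $\nu_k$ is prime to $6$.

\begin{theo}[Rankin and Swinnerton-Dyer \cite{RSD}]\label{rsd}
The roots of $\varphi_k$ are simple and lie in the real interval $(0,1728)$.
\end{theo}

Newforms are always cuspidal and normalized, so their expansions $q+\cdots$ have algebraic integer coefficients.

\begin{theo}[Atkin and Li \cite{AL}]\label{al}
Let $f$ be a newform of level $N$, and let $M\mid N$ with $\gcd(M,N/M)=1$. The Atkin--Lehner operator $W_M$ sends $f$ to a non-zero multiple of a newform of level $N$.
\end{theo}

The image of $\tau$ on $X_0(N)$ is the pair $(\C/(\Z+\tau\Z),\langle 1/N\rangle)$. On pairs, $W_M$ induces the involution
\[
w_M(A,C)=\big(A/C[M],\ (A[M]+C)/C[M]\big).
\]

An elliptic curve $A/\Q_p$ with $|j(A)|>1$ is a quadratic twist of a Tate curve $\mathbb G_m/q^{\Z}$, where $|q|=|j(A)|^{-1}$; see \cite[Chapter V]{Sil}. The group $\bmu_e$ of $e$th roots of unity thus defines a Galois-stable subgroup of $A[e]$, which we call \emph{toric}. A function on $Y_0(N)$ is evaluated at $(\mathbb G_m/q^{\Z},\bmu_N)$ by substituting the Tate parameter in its $q$-expansion.

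\begin{theo}[{\cite[Proposition V.6.1]{Sil}}]\label{transv}
Let $A/\Q_p$ have $|j(A)|>1$, and let $\ell$ be an odd prime not dividing $v_p(j(A))$. Some element of the inertia group acts on $A[\ell]$ as a non-trivial unipotent matrix.
\end{theo}

\begin{defi}
Let $C$ be a cyclic subgroup of order $e$ of an elliptic curve $A$. Choose a non-zero invariant differential $\omega'$ on $A/C$, with pullback $\omega$ to $A$, and put
\[
U(A,C)=\Delta(A/C,\omega')/\Delta(A,\omega).
\]
This is the modular unit $e^{12}\Delta(e\tau)/\Delta(\tau)$ on $X_0(e)$, and it is defined over $\Q$.
\end{defi}

The function $U$ is integral over $\Z[j]$; see \cite[Chapter 12, \S2]{Lang}. Its values for an isogeny and for the dual isogeny have product $e^{12}$. So over $\Qbar_p$ we have
\begin{equation}\label{Ugood}
|e|^{12}\leq|U(A,C)|\leq1\qquad\text{if } |j(A)|\leq1.
\end{equation}
Now let $A=\mathbb G_m/q^{\Z}$, let $e$ be square-free, and write $e=e_1e_2$ with $C\cap\bmu_e=\bmu_{e_1}$. Then $C$ is generated by $\bmu_{e_1}$ and an $e_2$th root of $q$, and the isogeny is induced by $z\mapsto z^{e_1}$. This gives
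\begin{equation}\label{Ubad}
|U(A,C)|=|e_1|^{12}\,|q|^{e_1/e_2-1}.
\end{equation}

\section{Properties of the Zeros of Eisenstein Series}
The $2$-adic valuations of the coefficients of $E_k$ as a polynomial in $Q$ and $R$ have been studied through recurrences by Gonz\'alez \cite{Gon} and by Chiriac and Jorza \cite{CJ}. We claim no novelty for the first inequality below, but give a proof that handles both primes at once.

\begin{prop}\label{coeff}
Write $E_k=\sum c_{u,w}Q^uR^w$. Then
\[
v_2(c_{u,w})\geq\lfloor w/2\rfloor\qquad\text{and}\qquad v_3(c_{u,w})\geq\lfloor u/3\rfloor.
\]
\end{prop}

\begin{proof}
Let $p\in\{2,3\}$. For a form $F$ of weight $k$ and level $1$, put $F_p(\tau)=p^kF(p\tau)$ and $F_b(\tau)=F((\tau+b)/p)$ for $0\leq b<p$. Each map $F\mapsto F_b$ respects products, and
\[
T_pF=\frac1p\sum_{b=0}^pF_b.
\]
For $b<p$ we have $F_b=F_p|_k\gamma_b$, where the matrices $\gamma_b=\left(\begin{smallmatrix}0&-1\\1&b\end{smallmatrix}\right)$ represent the non-trivial cosets of $\Gamma_0(p)$.

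Let $\xi_p=(p^2E_2(p\tau)-pE_2(\tau))/(p-1)\in M_2(\Gamma_0(p))$, and let $\xi_b=\xi_p|_2\gamma_b$. The constant term of $\xi_p$ is $p$, and that of every other $\xi_b$ is $-1$. The elementary symmetric functions of the $\xi_b$ have level $1$ and weight at most $8$, so their constant terms determine them. Thus $P(z)=\prod_b(1-\xi_bz)$ is given by
\[
P(z)=\begin{cases}1-3Qz^2-2Rz^3&\text{if } p=2,\\ 1-6Qz^2-8Rz^3-3Q^2z^4&\text{if } p=3.\end{cases}
\]
We also have
\begin{equation}\label{velu}
\begin{aligned}
Q_b&=5\xi_b^2-4Q,& R_b&=21Q\xi_b+22R&&\text{if } p=2,\\
Q_b&=10\xi_b^2-9Q,& R_b&=35\xi_b^3-63Q\xi_b-27R&&\text{if } p=3.
\end{aligned}
\end{equation}
For $b=p$ the valence formula reduces \eqref{velu} to a comparison of coefficients through $q^{p-1}$. This is immediate from the expansions $\xi_p=2+48q+\cdots$ and $\xi_p=3+36q+108q^2+\cdots$, respectively. The other cases follow on applying $\gamma_b$.

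Define a ring $\mathcal A$ and an $\mathcal A$-module $\mathcal M\subset\Z[Q,R]$ by
\begin{align*}
\mathcal A&=\Z[Q,2R],&\mathcal M&=\mathcal A+\mathcal AR&&\text{if } p=2,\\
\mathcal A&=\Z[3Q,3Q^2,R],&\mathcal M&=\mathcal A+\mathcal AQ+\mathcal AQ^2&&\text{if } p=3.
\end{align*}
The coefficients of $P$ lie in $\mathcal A$, and those of $P'$ lie in $p\mathcal M$. Expanding $-zP'(z)/P(z)$ shows that $\sum_b\xi_b^m\in p\mathcal M$ for every $m\geq1$. Let $F$ be a non-constant monomial in $Q$ and $R$. By \eqref{velu} there is a polynomial $G$ over $\mathcal A$, with constant term in $p\mathcal M$, such that $F_b=G(\xi_b)$ for all $b$. Hence $T_pF\in\mathcal M$, and so $T_p^mF\in\mathcal M$ for all $m\geq1$.

Next we recall why $T_p^m$ tends to $0$ $p$-adically on cusp forms. Since $Q\equiv R\equiv1\pmod p$, a cusp form with integer coefficients is congruent to a polynomial in $\Delta$ without constant term. Modulo $p$, the operator $T_p$ sends $\sum a_rq^r$ to $\sum a_{pr}q^r$. As $p\mid 24$, the reduction of $\Delta$ lies in $q\F_p[[q^p]]$. So $\Delta^i$ is sent to $\Delta^{i/p}$ if $p\mid i$, and to $0$ otherwise. Thus $T_p$ is nilpotent modulo $p$ on these forms, as required.

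Take a monomial $F$ of weight $k$. Then $F-E_k$ is a cusp form, so $(1+p^{k-1})^{-m}T_p^mF$ converges $p$-adically to $E_k$. In any element of $\mathcal M$, the coefficient of $Q^uR^w$ is an integer. It has valuation at least $w-1$ if $p=2$, and at least $\lceil u/2\rceil-1$ if $p=3$. These bounds imply the stated ones.
\end{proof}

For the rest of the paper, $j_0$ denotes a root of $\varphi_k$, that is, the $j$-invariant of a non-elliptic zero of $E_k$. We put $K=\Q(j_0)$ and $d=[K:\Q]$, and we let $a>0$ be the leading coefficient of the minimal polynomial of $j_0$ over $\Z$. The field $K$ is totally real by Theorem \ref{rsd}.

\begin{prop}\label{local}
View the roots of $\varphi_k$ in $\Qbar_p$.
\begin{enumerate}
\item If $p\nmid\nu_k$, then every root is integral.
\item If $p\mid\nu_k$, then exactly one root is not integral. It lies in $\Q_p$ and has valuation $-v_p(\nu_k)$.
\item If $p=2$, every root satisfies $v_2(j_0)\geq7$. If $p=3$, every root satisfies $v_3(j_0-1728)\geq4$, and so $v_3(j_0)=3$.
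\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because $\nu_k\varphi_k\in\Z[X]$. If $p\mid\nu_k$, the coefficient of $q$ in $\nu_kE_k$ is prime to $p$. So is the coefficient of $X^{n-1}$ in $\nu_k\varphi_k$, and (2) follows from the Newton polygon.

For (3), let $c_i$ be the coefficient of $Q^{\delta+3i}R^{\epsilon+2(n-i)}$ in $E_k$, and put $y=j_0/(j_0-1728)$. Then $\sum c_iy^i=0$ and $\sum c_i=1$. Proposition \ref{coeff} gives $v_2(c_i)\geq n-i$, so $c_n$ is a $2$-adic unit and $v_2(y)\geq1$. It also gives $v_3(c_i)\geq i$, so $c_0$ is a $3$-adic unit and $v_3(1/y)\geq1$. Now use $j_0=1728y/(y-1)$ and $j_0-1728=1728/(y-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonint}]
By parts (1) and (2) of Proposition \ref{local}, $a$ is the product of the numbers $p^{v_p(\nu_k)}$ over the primes $p$ above which $j_0$ fails to be integral. Put $x=j_0/1728$. By part (3), $x(1-x)/6$ is integral above $2$ and $3$. Therefore
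\[
a^2\,N_{K/\Q}\big(x(1-x)/6\big)\in\Z.
\]
Every conjugate of $x$ lies in $(0,1)$, so this integer is positive and at most $a^2\,24^{-d}$. Hence $a\geq24^{d/2}>1$.
\end{proof}

We set
\[
L=\frac{\log a}{d},
\]
so that $L\geq\frac12\log24$. For the finiteness statement we need $L$ to grow with $d$, uniformly in $k$. The congruence \eqref{cong} below is a form of those of Ahlgren, Castillo and Williams \cite{ACW}. We include a proof that also covers $(p-1)\mid k$.

\begin{prop}\label{growth}
We have $\log d\ll L$.
\end{prop}

\begin{proof}
Let $p\equiv1\pmod{12}$ be prime, and put $h=(p-1)/12$, $s=k/(p-1)$ and $\Phi=\nu_k\varphi_k$. Then $E_{p-1}=\Delta^h\varphi_{p-1}(j)\equiv1\pmod p$. The reduction of $\varphi_{p-1}$ is the supersingular polynomial, which has $h$ distinct roots; see \cite{KZ}. We claim that if $1\leq m<s/2$, then
\begin{equation}\label{cong}
\Phi\equiv\varphi_{p-1}^{\,t}\,g\pmod{p^m}\qquad\text{for some } t\geq s-2m \text{ and } g\in\Z_p[X].
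\end{equation}

Let $c$ be a primitive root modulo $p^2$, and put $H_\kappa=-(1-c^\kappa)(B_\kappa/2\kappa)E_\kappa$. This is a $p$-adic unit times $\nu_\kappa E_\kappa$. Indeed, it is $p$-integral, its constant term is a unit if $(p-1)\mid\kappa$, and its coefficient of $q$ is a unit otherwise. The number $(1-c^\kappa)(1-p^{\kappa-1})B_\kappa/\kappa$ is the integral of $x^\kappa$ against a $\Z_p$-valued measure on $\Z_p^\times$ that does not depend on $\kappa$; see \cite[\S12.2]{Wash}. Discarding the divisors divisible by $p$ in the other coefficients, we obtain a $\Z_p[[q]]$-valued measure $\lambda$ such that $H_\kappa\equiv\int x^\kappa\,d\lambda\pmod{p^m}$ for all even $\kappa\geq m+3$.

Write $k=k_0+\alpha(p-1)$ with $m+3\leq k_0\leq m+p+1$. Then $t=\alpha-m+1\geq s-2m>0$. The sequence
\[
F_r=H_{k_0+r(p-1)}E_{p-1}^{-r}\equiv\int x^{k_0}\big(x^{p-1}/E_{p-1}\big)^r\,d\lambda\pmod{p^m}
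\]
has $m$th differences divisible by $p^m$. Hence $F_\alpha$ is congruent to an integer combination of $F_0,\dots,F_{m-1}$. Multiplying by $E_{p-1}^\alpha$, we find that $H_k$ is congruent to $E_{p-1}^t$ times a $p$-integral modular form of weight $k-t(p-1)$. This proves \eqref{cong}.

Let $\beta\in\Qbar_p$ be a root of $\varphi_{p-1}$, and write $\Phi(\beta+X)=\sum b_iX^i$. By \eqref{cong},
\[
v_p(b_i)\geq(s-i)/2-1.
\]
Suppose that $n_\beta$ roots $x$ of $\Phi$ have $v_p(x-\beta)>0$, and that $i_\beta$ of them have $v_p(x-\beta)\geq1/4$. Since $\Phi$ is primitive, the Newton polygon gives $v_p(b_{i_\beta})\leq(n_\beta-i_\beta)/4$. Therefore $i_\beta\geq2s-n_\beta-4$. Summing over the $h$ roots $\beta$, and using $sh=k/12\geq n\geq\sum n_\beta$, we get $\sum i_\beta\geq n-4h$. So all but at most $4h$ roots of $\Phi$ lie in $h$ discs of radius $p^{-1/4}$.

Now assume that $p\leq d$. At least $2d/3$ conjugates of $j_0$ lie in these discs. The number of ordered pairs of distinct conjugates lying in a common disc is then at least $(2d/3)^2/h-d\geq4d^2/p$. Let $x_1,\dots,x_d$ be the conjugates and $\mathfrak d$ the discriminant of their minimal polynomial over $\Z$. By Gauss's lemma, in $\Qbar_p$ we have
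\[
|\mathfrak d|=\prod_{r\neq r'}\frac{|x_r-x_{r'}|}{\max(1,|x_r|)\max(1,|x_{r'}|)},
\]
and no factor exceeds $1$. Hence $v_p(\mathfrak d)\geq d^2/p$. As a real number, $0<\mathfrak d\leq a^{2d}1728^{d^2}$. Mertens' theorem for progressions now gives
\[
2L+\log1728\geq\sum_{\substack{p\leq d\\ p\equiv1\ (12)}}\frac{\log p}{p}=\frac14\log d+O(1).\qedhere
\]
\end{proof}

\section{Proof Preliminaries}
Fix an elliptic curve $A/K$ with invariant $j_0$.

\begin{defi}
An embedding $\iota:\Qbar\to\Qbar_p$ is \emph{bad} if $|\iota(j_0)|>1$. A subgroup of $A(\Qbar)$ of prime order $\ell$ is \emph{toric at} a bad embedding $\iota$ if $\iota$ maps it to $\bmu_\ell$. Let $\Sigma$ be a finite set of primes, and let $C_\ell\subset A(\Qbar)$ be a subgroup of order $\ell$ for each $\ell\in\Sigma$. We call $(C_\ell)_{\ell\in\Sigma}$ a \emph{covering} if at every bad embedding at least one $C_\ell$ is toric.
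\end{defi}

Bad embeddings exist by Theorem \ref{nonint}. By Proposition \ref{local}, each of them satisfies $\iota(K)\subset\Q_p$ and $v_p(\iota j_0)=-v_p(\nu_k)$. If $\iota$ is bad and $\sigma\in\Gal(\Qbar/K)$, then $\iota\sigma$ is bad, and
\begin{equation}\label{move}
C_\ell\text{ is toric at }\iota\sigma\quad\Longleftrightarrow\quad\sigma C_\ell\text{ is toric at }\iota.
\end{equation}

The next proof moves a point into the residue disc of $\infty$ by an Atkin--Lehner involution, as in Mazur's work on rational isogenies \cite{Mazur}.

\begin{prop}\label{newform}
Suppose that a newform $f$ of level $N$ vanishes at a point $\tau$ with $j(\tau)=j_0$. Then $A$ has a covering indexed by the primes $\ell$ with $\ell^2\mid N$.
\end{prop}

\begin{proof}
Let $(A,C)$ be the image of $\tau$ on $X_0(N)$, and put $C_\ell=C[\ell]$. Suppose that $\iota$ is a bad embedding at which no $C_\ell$ with $\ell^2\mid N$ is toric. Let $M$ be the largest divisor of $N$ composed of primes $\ell$ for which $C_\ell$ is not toric at $\iota$. Then $N/M$ is square-free and prime to $M$. On the Tate curve, $C[N/M]=\bmu_{N/M}$, and $C[M]$ is generated by an $M$th root $q'$ of the Tate parameter. Hence $\iota$ maps $w_M(A,C)$ to $(\mathbb G_m/q'^{\,\Z},\bmu_N)$.

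By Theorem \ref{al}, some newform $g$ of level $N$ vanishes at $w_M(A,C)$. If $g$ has weight $\kappa$ and character of order $r$, then $g^{12r}/\Delta^{\kappa r}$ is a function on $Y_0(N)$, defined over $\Qbar$, that vanishes at this point. Its value under $\iota$ is $(\iota g)(q')^{12r}/\Delta(q')^{\kappa r}$. But $\iota g=q+\cdots$ has integral coefficients and $0<|q'|<1$, so $|(\iota g)(q')|=|q'|\neq0$. This is a contradiction.
\end{proof}

The proof of Theorem \ref{main} now divides into two statements about coverings.

\begin{theo}\label{small}
Suppose that no prime of $\Sigma$, except possibly the smallest, divides $v_p(\nu_k)$ for any prime $p\mid\nu_k$. Then $A$ has no covering indexed by $\Sigma$.
\end{theo}

\begin{theo}\label{large}
If $A$ has a covering, then $L\ll1$.
\end{theo}

The hypothesis of Theorem \ref{small} holds if $\Sigma$ has at most one element. It also holds if $\nu_k$ is cube-free, since every prime of $\Sigma$ after the smallest is odd. This gives the two special cases of Theorem \ref{main}, and with them Corollary \ref{levelone}. Theorem \ref{large} and Proposition \ref{growth} bound $d$ and $a$ by absolute constants. The conjugates of $j_0$ lie in $(0,1728)$, so only finitely many minimal polynomials are possible. This gives the rest of Theorem \ref{main}.

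\section{Proof of Theorem \ref{small}}
We first treat a single prime, with no condition on $\nu_k$.

\begin{prop}\label{oneprime}
No subgroup $C\subset A(\Qbar)$ of prime order $\ell$ is toric at every bad embedding.
\end{prop}

\begin{proof}
Suppose that $C$ is. By \eqref{move} it is stable under $\Gal(\Qbar/K)$, so $U=U(A,C)$ lies in $K^\times$. By \eqref{Ugood} and \eqref{Ubad}, $U$ is an algebraic integer whose norm is divisible by $a^{\ell-1}$. Theorem \ref{nonint} then gives
\begin{equation}\label{bigU}
|U|^{1/(\ell-1)}\geq\sqrt{24}\qquad\text{in some real embedding of } K.
\end{equation}

For $\ell\leq7$ we have $U=t^{\ell-1}$, where $t=\ell^{12/(\ell-1)}(\eta(\ell\tau)/\eta(\tau))^{24/(\ell-1)}$ generates the function field of $X_0(\ell)$ over $\Q$. Its value at $(A,C)$, also written $t$, is a totally real algebraic integer. The classical formulas in Table \ref{tab1} can be found in \cite{Maier}. We combine them with Proposition \ref{local}(3) and with the inequalities $0<j_0<1728$, which hold in every real embedding.

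\begin{table}[ht]
\caption{}\label{tab1}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\ell$&$tj$&$t(j-1728)$\\
\hline\hline
$2$&$(t+16)^3$&$(t+64)(t-8)^2$\\ \hline
$3$&$(t+27)(t+3)^3$&$(t^2+18t-27)^2$\\ \hline
$5$&$(t^2+10t+5)^3$&$(t^2+22t+125)(t^2+4t-1)^2$\\ \hline
$7$&$(t^2+13t+49)(t^2+5t+1)^3$&$(t^4+14t^3+63t^2+70t-7)^2$\\ \hline
\end{tabular}
\end{table}

Let $\ell=2$. Every conjugate of $t$ lies in $(-64,-16)$. Above $3$ we have $v_3(t+16)\geq1$. Above $2$ we have $v_2(t)>3$, since otherwise $v_2(j_0)=2v_2(t)\leq6$. So $(t+40)/24$ is an algebraic integer, and it is non-zero because it is a unit above $2$. All its conjugates lie in $(-1,1)$, which is impossible.

Let $\ell=3$. Every conjugate of $t$ lies in $(-27,-3)$. We have $v_3(t)\geq1$, since otherwise $v_3(j_0)=3v_3(t)<3$. We have $v_2(t+3)>3/2$, since otherwise $v_2(tj_0)=4v_2(t+3)\leq6$. Thus $v_2(t+27)>3/2$ as well. It follows that
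\[
1+\frac{(t+27)(t+3)}{72}=\frac{(t+15)^2}{72}-1
\]
is an algebraic integer and a unit above $2$, with all conjugates in $[-1,1)$. It must equal $-1$. Then $t=-15$ and $j_0-1728=-1728/5$, contradicting $v_3(j_0-1728)\geq4$.

Let $\ell=5$, and put $w=t^2+10t+5$. Every conjugate of $t$ is negative, so every conjugate of $w$ lies in $[-20,0)$. From $w^3=tj_0$ we get $v_2(w)\geq7/3$ and $v_3(w)\geq1$. Hence $1+w/12$ is an algebraic integer and a unit above $2$, with all conjugates in $(-1,1)$. This is again impossible.

Let $\ell=7$. In every real embedding $t<0$ and $t^2+5t+1<0$. So $|t|<(5+\sqrt{21})/2<\sqrt{24}$, contradicting \eqref{bigU}.

Finally let $\ell\geq11$, and fix a real embedding of $K$. Since $0<j_0<1728$, we may write $A(\C)=\C/(\Z+(\frac12+is)\Z)$ with $\frac12<s<\frac{\sqrt3}2$. The only automorphisms of $A$ are $\pm1$, so complex conjugation acts by $z\mapsto\pm\bar z$. It preserves $C$, so $C$ is generated by $1/\ell$ or by $2is/\ell$. In the second case we divide the lattice by $2is$, which replaces $s$ by $1/(4s)$. We may therefore assume that $C=\langle1/\ell\rangle$ and $s>1/(2\sqrt3)$. Then $q=-r$ with $0<r<e^{-\pi/\sqrt3}<1/6$, and
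\[
|U|=\ell^{12}r^{\ell-1}\prod_{\ell\nmid m}(1-q^m)^{-24},\qquad
\prod_{\ell\nmid m}(1-q^m)\geq(1+r)\Big(1-\frac{r^2}{1-r^2}\Big)\geq1.
\]
So $|U|^{1/(\ell-1)}<\ell^{12/(\ell-1)}/6\leq11^{6/5}/6<3$, contradicting \eqref{bigU}.
\end{proof}

The next proposition changes the position of one subgroup without disturbing the others.

\begin{prop}\label{adjust}
Let $S$ be a finite set of primes, and let $\ell\notin S$ be an odd prime. Suppose that $C_\ell$ is not toric at a bad embedding $\iota':\Qbar\to\Qbar_p$, that $\ell\nmid v_p(\nu_k)$, and that either $p\notin S$ or $\ell\nmid p-1$. If $(C_{\ell'})_{\ell'\in S}$ is not a covering, then it is still not a covering after $C_\ell$ is added.
\end{prop}

\begin{proof}
By Theorem \ref{transv}, an element $\sigma_0$ of the inertia group of $\iota'$ acts on $A[\ell]$ as a non-trivial unipotent matrix. Its only stable line is the subgroup toric at $\iota'$, so it moves $C_\ell$. For $\ell'\neq p$, it acts on $A[\ell']$ as a unipotent matrix up to sign, with order dividing $2\ell'$. On $A[p]$ it is triangular, with order dividing $p(p-1)$. So some power $\sigma$ of $\sigma_0$, with exponent prime to $\ell$, is trivial on $A[\ell']$ for all $\ell'\in S$ and still moves $C_\ell$.

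Choose a bad embedding $\iota$ at which no $C_{\ell'}$ with $\ell'\in S$ is toric. By \eqref{move}, the same holds at $\iota\sigma$. Since $\sigma C_\ell\neq C_\ell$, the subgroup $C_\ell$ is toric at no more than one of $\iota$ and $\iota\sigma$.
\end{proof}

We can now prove Theorem \ref{small}. The empty family is not a covering, and by Proposition \ref{oneprime} neither is a family with one member. Start with the smallest prime of $\Sigma$, and add the others in increasing order by means of Proposition \ref{adjust}. At each step Proposition \ref{oneprime} supplies $\iota'$. The condition on $p$ holds automatically, because $p\in S$ implies $p<\ell$. \qed

\section{Proof of Theorem \ref{large}}
Let $(C_\ell)_{\ell\in\Sigma}$ be a covering. We may assume that $L$ exceeds any fixed absolute constant. We shall apply the product formula to modular units, a technique familiar from Runge's method on modular curves \cite{BP}.

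Fix a number field $F\supset K$ over which the points of $A[\ell]$ are defined for all $\ell\in\Sigma$. Whether an embedding is bad, and which $C_\ell$ are toric at it, depend only on its restriction to $F$. To a bad embedding of $F$ we attach the weight
\[
W(\iota)=\log|\iota j_0|\,/\,[F:\Q].
\]
These weights add up to $L$.

Let $e$ be a square-free product of primes of $\Sigma$, and put $C_e=\bigoplus_{\ell\mid e}C_\ell$. At a bad embedding we write $e=e_1e_2$, where $e_1$ is the product of the $\ell\mid e$ with $C_\ell$ toric. At a complex embedding of $F$ we have $A(\C)=\C/\Lambda$, where $\Lambda=\Z+\tau\Z$ has minimal length $1$ and area $y_0\in(\sqrt3/2,1)$. Let $\Lambda_e\subset\Lambda$ be the sublattice of index $e$ with $e^{-1}\Lambda_e/\Lambda=C_e$. Let $w_e$ be a shortest non-zero vector of $\Lambda_e$, and put
\[
y_e=ey_0/|w_e|^2.
\]
This is the imaginary part of the point of the standard fundamental domain that represents $A/C_e$, and $\sqrt3/2\leq y_e\leq e$. Let $Y_e$ be the mean of $y_e$ over the complex embeddings of $F$.

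The following identity is a version of Faltings's estimate for the change of height under an isogeny.

\begin{prop}\label{product}
We have
\begin{equation}\label{star}
\sum_{\iota\ \mathrm{bad}}W(\iota)\frac{e_1}{e_2}+2\pi Y_e=L+O(\log2e).
\end{equation}
\end{prop}

\begin{proof}
Apply the product formula to $U=U(A,C_e)$ and divide by $[F:\Q]$. By \eqref{Ugood} and \eqref{Ubad}, the non-archimedean embeddings contribute $L-\sum W(\iota)e_1/e_2+O(\log e)$. On the fundamental domain, $\log(y^6|\Delta|)=-2\pi y+6\log y+O(1)$. So at a complex embedding
\[
\log|U|=6\log e-2\pi y_e+6\log y_e+O(1)=-2\pi y_e+O(\log2e).\qedhere
\]
\end{proof}

We record two consequences. First,
\begin{equation}\label{Ybound}
Y_e\ll L+\log2e.
\end{equation}
Second, let $\alpha_\ell L$ be the total weight of the bad embeddings at which $C_\ell$ is toric. Taking $e=\ell$ gives $\alpha_\ell\ell+(1-\alpha_\ell)/\ell\leq1+O(L^{-1}\log\ell)$. Since $L$ is large,
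\begin{equation}\label{alpha}
\alpha_\ell\leq\frac1{\ell+1}+O(L^{-1})\leq\frac12.
\end{equation}

\begin{prop}\label{shrink}
There is a subset $\Sigma_1\subset\Sigma$ with $O(L)$ elements such that $(C_\ell)_{\ell\in\Sigma_1}$ is a covering.
\end{prop}

\begin{proof}
Put $z=\log a=dL$. For a bad embedding $\iota$ into $\Qbar_p$ we have $p^{v_p(\nu_k)}\mid a$ and $p\geq5$, so $v_p(\nu_k)<z$. Define
\[
b(\iota)=\begin{cases}2v_p(\nu_k)(p-1)&\text{if } p\leq z,\\ 2v_p(\nu_k)&\text{if } p>z.\end{cases}
\]
Let $\Sigma_1$ consist of the primes $\ell\leq z$ in $\Sigma$ that divide $b(\iota)$ for every bad $\iota$ at which $C_\ell$ is not toric. By \eqref{alpha} and Proposition \ref{growth},
\[
\frac12\sum_{\ell\in\Sigma_1}\log\ell\leq\sum_{\ell\in\Sigma_1}(1-\alpha_\ell)\log\ell\leq\frac1L\sum_{\iota\ \mathrm{bad}}W(\iota)\log b(\iota)\leq\log(2z^2)\ll L.
\]
So $\Sigma_1$ has $O(L)$ elements.

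Suppose that the family indexed by $\Sigma_1$ is not a covering. We add the remaining primes $\ell\leq z$ of $\Sigma$ one at a time. For each of them there is a bad $\iota'$ at which $C_\ell$ is not toric and $\ell\nmid b(\iota')$, so Proposition \ref{adjust} applies. We then add the primes $\ell>z$ in increasing order. These are odd and divide none of the exponents $v_p(\nu_k)$ belonging to bad embeddings, so Propositions \ref{oneprime} and \ref{adjust} apply. We conclude that the family indexed by $\Sigma$ is not a covering, contrary to assumption.
\end{proof}

Let $m$ be the product of the primes in $\Sigma_1$. As $m$ has $O(L)$ prime factors, Mertens' estimates give
\begin{equation}\label{mertens}
\sum_{e\mid m}\frac1e\leq\prod_{\ell\mid m}\Big(1-\frac1\ell\Big)^{-1}\ll\log L,\qquad\sum_{e\mid m}\frac{\log2e}e\ll(\log L)^2.
\end{equation}
Below, $\mu$ is the M\"obius function.

\begin{prop}\label{sieve}
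We have $\displaystyle\sum_{e\mid m}\mu(e)\frac{Y_e}e\ll\sqrt L\,\log L$.
\end{prop}

\begin{proof}
Fix a complex embedding. The lattice $\Lambda_e$ has area $ey_0$, so a primitive vector $w$ of $\Lambda_e$ with $|w|^2<ey_0$ must be $\pm w_e$. Such a vector exists exactly when $y_e>1$. Therefore
\begin{equation}\label{ye}
\frac{y_e}e=\frac{y_0}2\sum_{\substack{w\text{ primitive in }\Lambda_e\\ |w|^2<ey_0}}\frac1{|w|^2}+O\Big(\frac1e\Big).
\end{equation}
We multiply by $\mu(e)$ and sum over $e\mid m$. The error terms contribute $O(\log L)$. We split the main terms according to whether $|w|^2$ exceeds
\[
D=L^2\prod_{\ell\mid m}\big(1+\ell^{-1/2}\big)^2.
\]
Since $m$ has $O(L)$ prime factors, $\log D\ll\sqrt L$.

A term with $|w|^2>D$ can occur only if $e>D$. These terms contribute at most $\sum_{e>D}y_e/e$ in absolute value. By \eqref{Ybound} and \eqref{mertens}, their mean over the complex embeddings is
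\[
\ll\sum_{\substack{e\mid m\\e>D}}\frac{L+\log2e}e\ll LD^{-1/2}\prod_{\ell\mid m}\big(1+\ell^{-1/2}\big)+(\log L)^2\ll(\log L)^2.
\]

Now fix a non-zero $w\in\Lambda$ with $|w|^2\leq D$. Let $\mathcal E(w)$ be the set of $e\mid m$ such that $w$ is a primitive vector of $\Lambda_e$. Being a primitive vector is a condition at each prime separately, and $\Lambda_e\otimes\Z_\ell$ depends only on whether $\ell\mid e$. So $\sum_{e\in\mathcal E(w)}\mu(e)$ is a product of factors equal to $0$ or $\pm1$. It follows that
\[
\Big|\sum_{\substack{e\in\mathcal E(w)\\ey_0>|w|^2}}\mu(e)\Big|\leq1+\#\{e\in\mathcal E(w):ey_0\leq|w|^2\}.
\]
The terms of \eqref{ye} with $|w|^2\leq D$ thus contribute at most
\begin{equation}\label{short}
\sum_{\substack{w\in\Lambda\\0<|w|^2\leq D}}\frac1{|w|^2}+\sum_{e\mid m}\ \sum_{\substack{w\text{ primitive in }\Lambda_e\\ey_0\leq|w|^2\leq D}}\frac1{|w|^2}.
\end{equation}
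The first sum is $O(\log D)$. Let $X\geq ey_0$. Two independent vectors of $\Lambda_e$ of squared length at most $X$ make an angle whose sine is at least $ey_0/X$. Hence $\Lambda_e$ has $O(X/e)$ primitive vectors with $|w|^2\leq X$. Summing over dyadic ranges shows that the inner sum in \eqref{short} is $O(e^{-1}\log D)$. By \eqref{mertens}, the whole of \eqref{short} is $O(\sqrt L\log L)$.
\end{proof}

To finish, multiply \eqref{star} by $\mu(e)/e$ and sum over $e\mid m$. At a bad embedding,
\[
\sum_{e\mid m}\frac{\mu(e)}e\cdot\frac{e_1}{e_2}=\prod_{\substack{\ell\mid m\\C_\ell\text{ toric}}}(1-1)\prod_{\substack{\ell\mid m\\C_\ell\text{ not toric}}}\big(1-\ell^{-2}\big)=0,
\]
because $(C_\ell)_{\ell\mid m}$ is a covering. What remains is
\[
L\prod_{\ell\mid m}\Big(1-\frac1\ell\Big)=2\pi\sum_{e\mid m}\mu(e)\frac{Y_e}e+O\big((\log L)^2\big).
\]
By \eqref{mertens} and Proposition \ref{sieve}, we get $L/\log L\ll\sqrt L\log L$. Hence $L\ll1$. \qed

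\section{Examples and Further Consequences}
Table \ref{tab2} lists the weights for which $\varphi_k$ is linear. In each row $\nu_k$ is square-free, so the corresponding zeros of $E_k$ are zeros of no newform at all. The last two columns show the divisibility by $2$ and by $3$ required by Proposition \ref{local}.

\begin{table}[ht]
\caption{Rational roots of $\varphi_k$, with $x=j_0/1728$}\label{tab2}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$k$&$\nu_k$&$\nu_kx$&$\nu_k(1-x)$\\
\hline\hline
$12$&$691$&$250$&$441$\\ \hline
$16$&$3617$&$2000$&$1617$\\ \hline
$18$&$43867$&$5500$&$38367$\\ \hline
$20$&$283\cdot617$&$121250$&$53361$\\ \hline
$22$&$131\cdot593$&$20500$&$57183$\\ \hline
$26$&$657931$&$265000$&$392931$\\ \hline
\end{tabular}
\end{table}

\begin{rmk}
Theorem \ref{nonint} has several other consequences. Consider a form of level $1$ with algebraic integer coefficients whose first non-zero coefficient is $1$. Its polynomial in $j$ is monic and integral, so it has no non-elliptic zero in common with any $E_k$. This applies to the theta series of every positive definite even unimodular lattice. Since singular moduli are integral, we also recover Kohnen's result that no non-elliptic zero of $E_k$ is a CM point.

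The leading coefficients of the irreducible factors of $\nu_k\varphi_k$ are pairwise coprime and greater than $1$. So the number of irreducible factors is at most the number of primes dividing $\nu_k$. In particular, the irreducibility of $\varphi_k$ predicted by Gekeler \cite{Gek} holds whenever $\nu_k$ is a prime power. Likewise, $E_k$ and $E_l$ can share a non-elliptic zero only if $v_p(\nu_k)=v_p(\nu_l)>0$ for some prime $p$.
\end{rmk}

\begin{rmk}\label{open}
We know of no non-elliptic common zero of an Eisenstein series $E_k$ and a newform. By Theorem \ref{small}, an example would need primes $\ell'<\ell$ with $(\ell\ell')^2$ dividing the level, and with $\ell$ dividing one of the exponents in the factorization of $\nu_k$. Our arguments leave this possibility open for finitely many $j$-invariants. They also do not settle the other two cases of the divisibility problem in \cite{BJX}, where both forms are cuspidal or both are Eisenstein series.
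\end{rmk}

\begin{thebibliography}{ACW25}

\bibitem[ACW25]{ACW}
S.~Ahlgren, C.~Castillo, and C.~Williams.
\newblock Eisenstein series modulo prime powers.
\newblock arXiv:2509.02427, 2025.

\bibitem[AL78]{AL}
A.O.L. Atkin and W.-C.W. Li.
\newblock Twists of newforms and pseudo-eigenvalues of $W$-operators.
\newblock {\em Invent. Math.}, 48:221--243, 1978.

\bibitem[BJX14]{BJX}
J.~Beyerl, K.~James, and H.~Xue.
\newblock Divisibility of an eigenform by an eigenform.
\newblock {\em Proc. Amer. Math. Soc.}, 142(1):29--38, 2014.

\bibitem[BP11]{BP}
Yu.~Bilu and P.~Parent.
\newblock Serre's uniformity problem in the split Cartan case.
\newblock {\em Ann. of Math.}, 173:569--584, 2011.

\bibitem[CJ26]{CJ}
L.~Chiriac and A.~Jorza.
\newblock Lacunary recurrences and 2-adic properties of Eisenstein series.
\newblock arXiv:2605.09738, 2026.

\bibitem[Duk99]{Duke}
W.~Duke.
\newblock When is the product of two Hecke eigenforms an eigenform?
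\newblock In {\em Number theory in progress, Vol.~2}, pages 737--741. de Gruyter, 1999.

\bibitem[Gek01]{Gek}
E.-U. Gekeler.
\newblock Some observations on the arithmetic of Eisenstein series for the modular group $\mathrm{SL}(2,\Z)$.
\newblock {\em Arch. Math.}, 77(1):5--21, 2001.

\bibitem[Gha00]{Ghate}
E.~Ghate.
\newblock On monomial relations between Eisenstein series.
\newblock {\em J. Ramanujan Math. Soc.}, 15(2):71--79, 2000.

\bibitem[GM12]{GM}
A.~Ghitza and A.~McAndrew.
\newblock Experimental evidence for Maeda's conjecture on modular forms.
\newblock arXiv:1207.3480, 2012.

\bibitem[Gon22]{Gon}
O.E. Gonz\'alez.
\newblock Irreducibility of the zero polynomials of Eisenstein series.
\newblock {\em Arch. Math.}, 119(4):351--358, 2022.

\bibitem[Joh13]{Johnson}
M.L. Johnson.
\newblock Hecke eigenforms as products of eigenforms.
\newblock {\em J. Number Theory}, 133:2339--2362, 2013.

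\bibitem[Kan00]{Kanou}
N.~Kanou.
\newblock Transcendency of zeros of Eisenstein series.
\newblock {\em Proc. Japan Acad. Ser. A}, 76:51--54, 2000.

\bibitem[Koh03]{Kohnen}
W.~Kohnen.
\newblock Transcendence of zeros of Eisenstein series and other modular functions.
\newblock {\em Comment. Math. Univ. St. Pauli}, 52:55--57, 2003.

\bibitem[KZ98]{KZ}
M.~Kaneko and D.~Zagier.
\newblock Supersingular $j$-invariants, hypergeometric series, and Atkin's orthogonal polynomials.
\newblock In {\em Computational perspectives on number theory}, pages 97--126. Amer. Math. Soc., 1998.

\bibitem[Lan87]{Lang}
S.~Lang.
\newblock {\em Elliptic functions}, second edition.
\newblock Springer, 1987.

\bibitem[Mai09]{Maier}
R.S. Maier.
\newblock On rationally parametrized modular equations.
\newblock {\em J. Ramanujan Math. Soc.}, 24:1--73, 2009.

\bibitem[Maz78]{Mazur}
B.~Mazur.
\newblock Rational isogenies of prime degree.
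\newblock {\em Invent. Math.}, 44:129--162, 1978.

\bibitem[RSD70]{RSD}
F.K.C. Rankin and H.P.F. Swinnerton-Dyer.
\newblock On the zeros of Eisenstein series.
\newblock {\em Bull. London Math. Soc.}, 2:169--170, 1970.

\bibitem[Sil94]{Sil}
J.H. Silverman.
\newblock {\em Advanced topics in the arithmetic of elliptic curves}.
\newblock Springer, 1994.

\bibitem[Was97]{Wash}
L.C. Washington.
\newblock {\em Introduction to cyclotomic fields}, second edition.
\newblock Springer, 1997.

\end{thebibliography}
\end{document}
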